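# Sharp minimax rates for mean estimation with missing entries and contamination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Verchand, Berrett, Wang and Samworth studied mean estimation when data missing completely at random (MCAR) are contaminated. Their upper bound for arbitrary contamination has extra logarithmic factors and needs contamination far below the breakdown point. It is known to be nearly optimal only for diagonal covariances. We remove the logarithms with a polynomial-time estimator that works at any fixed fraction of the breakdown point. For correlated coordinates we show that their rate can be suboptimal by an unbounded factor. We attain a smaller rate, which is minimax for every covariance under monotone missingness. Finally, we determine the minimax rates under realisable contamination with independently missing coordinates. In that model, consistent estimation of a Gaussian mean requires $\log n\gg d$.

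## 1. Setting and previous results

Let $X\sim P$ on $\mathbb R^d$ have mean $\theta_0$ and covariance $\Sigma$. A pattern is a set $S\subseteq[d]$ of observed coordinates, with indicator vector $\Omega$. Missing entries are written $\star$.

- $\mathrm{MCAR}(P)$ is the law of the observed vector when $S\sim\pi$ is independent of $X$.
- $\mathrm{MNAR}(P)$ is the set of laws obtained when $S$ has any distribution and any dependence on $X$.

We observe $n$ independent rows $Z_i$ from
$$(1-\epsilon)\,\mathrm{MCAR}(P)+\epsilon Q .$$
The contamination is *arbitrary* if $Q$ is unrestricted, and *realisable* if $Q\in\mathrm{MNAR}(P)$.

Fix $\delta\in(0,1/4]$. The minimax quantile $\mathcal M$ is the infimum over estimators of the worst-case $(1-\delta)$-quantile of $\|\hat\theta-\theta_0\|^2$. Norms are Euclidean or operator norms. Constants $c,C$ are universal unless stated otherwise.

Put $q_j=\Pr(j\in S)$, $q_{\min}=\min_jq_j>0$ and $D=\operatorname{diag}(q_j)$. Define
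$$\Gamma_{jl}=\frac{\Pr(j,l\in S)}{q_jq_l}\Sigma_{jl},\qquad 
\rho(A)=\frac{\operatorname{tr}A}{n}+\|A\|\Big(\frac{\log(1/\delta)}n+\epsilon\Big).$$
The matrix $\Gamma$ is called $\Sigma^{\rm IPW}$ in [1].

**Arbitrary contamination.** The best previous bound is in [1, §3]. With $T\asymp\log(\operatorname{tr}\Gamma/\|\Gamma\|+\log(d/\delta))$, it gives squared error of order
$$\frac{T\operatorname{tr}\Gamma}{n}+\frac{T\|\Gamma\|\log(2T/\delta)}{n}+\epsilon\|\Gamma\| .\tag{1}$$
It requires $q_{\min}\ge C\{\epsilon+T\log((T\vee d)/\delta)/n\}$ for a large $C$. For diagonal $\Sigma$, the same paper proves $\mathcal M\gtrsim\rho(\Gamma)$, and that $\mathcal M=\infty$ when $\epsilon/(1-\epsilon)\ge q_{\min}$.

Earlier, Hu and Reingold [2] considered fixed patterns in which each coordinate is seen at least $qn$ times. For covariances $\preceq I$ they obtained $d\log(d/\delta)/(nq)+\epsilon/q$. They asked whether $d\log(d/\delta)$ can be replaced by $d+\log(1/\delta)$, and how to handle correlated coordinates better.

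**Realisable contamination.** Sharp multivariate rates are known when each row is either complete or empty. For fixed observation probability and small $\epsilon$, they are as follows.

- For $\Sigma\preceq I$, the rate is $(d+\log(1/\delta))/n+\epsilon^2$ [1, §4.2].
- For $N(\theta_0,I)$, Verchand, Pensia, Haque and Kuditipudi [3], sharpening [1], obtain $\epsilon^2/\log\{1+n\epsilon^2/(d+\log(1/\delta))\}$. See also [4].

An appendix of [3] extends its results to several patterns; the comparison here is with its main-text theorem. I know of no earlier lower bound separating independent missingness from all-or-nothing missingness.

## 2. New results

**Theorem 1.** Let $\gamma\in(0,1)$, and suppose that
$$\frac{\epsilon}{1-\epsilon}\le(1-\gamma)q_{\min},\qquad nq_{\min}\ge C\gamma^{-2}\log(d/\delta).$$
Under arbitrary contamination, a polynomial-time estimator that knows only $\epsilon,\delta,\gamma$ satisfies
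$$\|\hat\theta-\theta_0\|^2\le C\gamma^{-6}\rho(\Gamma)$$
with probability at least $1-\delta$.

Thus $T$ disappears from both (1) and its hypothesis. The lower bound of [1] is attained at any fixed fraction of the breakdown point. Running times here count arithmetic operations and symmetric eigendecompositions.

The same algorithm answers the first question of Hu and Reingold in their model.

**Corollary.** Let the patterns be fixed. Let the $X_i$ be independent, with mean $\theta_0$ and covariances $\preceq I$. An adversary inspects the data and replaces at most $\epsilon n$ rows. Suppose $q\ge C(\epsilon+\log(1/\delta)/n)$. Outside an event of probability $\delta$, if every column of the resulting data has at least $qn$ entries, then
$$\|\hat\theta-\theta_0\|^2\lesssim\frac{d+\log(1/\delta)}{nq}+\frac\epsilon q .$$

### Correlated coordinates

Fix $\Sigma\succ0$ and $\pi$, as in the minimax problem of [1]. Let $A_S$ be $(\Sigma_{SS})^{-1}$ padded with zeros, with $A_\emptyset=0$. Set
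$$J=\mathbb E A_S,\qquad V=J^{-1},\qquad L=\min\{l:\ A_S\preceq lJ\text{ whenever }\pi(S)>0\}.$$
Here $J$ is the classical Fisher information of an incomplete Gaussian observation. We always have $V\preceq\Gamma$ and $1/q_{\min}\le L\le1/\pi([d])$.

Call $(\Sigma,\pi)$ *triangular* if $\Sigma=BB^\top$ for a square $B$ with $B_{S,S^c}=0$ whenever $\pi(S)>0$. This includes:

- diagonal $\Sigma$ with any $\pi$;
- **any** $\Sigma$ with nested (monotone, or dropout) patterns, by the Cholesky factorisation.

For triangular pairs, $V=BD^{-1}B^\top$ and $L=1/q_{\min}$. These facts are checked in §6.

Say that the clean data are *second-order MCAR* if $S\sim\pi$ and, given $S$, the vector $X_S$ has mean $(\theta_0)_S$ and covariance $\Sigma_{SS}$. This is weaker than MCAR.

**Theorem 2.** Consider arbitrary contamination, and suppose $L(\epsilon+\log(d/\delta)/n)\le c$.

**(a)** There is an estimator, using $\Sigma$ and $\pi$, with $\|\hat\theta-\theta_0\|^2\le C\rho(V)$ with probability at least $1-\delta$. Second-order MCAR suffices.

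**(b)** For every $(\Sigma,\pi)$, $\ \mathcal M\gtrsim(\operatorname{tr}V+\|V\|\log(1/\delta))/n$.

**(c)** For every triangular pair, $\mathcal M\asymp\rho(V)$. Over second-order MCAR laws, $\mathcal M\asymp\rho(V)$ for every $(\Sigma,\pi)$.

The gain over (1) can be unbounded. Take $d=2$ with unit variances and squared correlation $1-q$. Observe $X_1$ always and $X_2$ with probability $q$. Then $\operatorname{tr}V\le3$, whereas $\|\Gamma\|\ge1/q$.

### Realisable contamination

**Theorem 3.** Let $\pi$ reveal each coordinate independently with a fixed probability $q\in(0,1)$, and let the contamination be realisable. Suppose $\epsilon+\log(d/\delta)/n\le c_q$. The following hold with constants depending only on $q$.

**(a)** Over all $P$ with covariance $\preceq I$,
$$\mathcal M\asymp\frac{d+\log(1/\delta)}n+\min(\epsilon,\,d\epsilon^2).$$

**(b)** Over $P=N(\theta_0,I)$,
$$\mathcal M\asymp\frac{d+\log(1/\delta)}n+\frac{d\,\epsilon^2}{d+\log\{2+n\epsilon^2/\log(1/\delta)\}}.$$

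So the dimension-free benefits of realisability do not survive independent missingness. In (a), realisability gives no gain over arbitrary contamination once $d\ge1/\epsilon$. In (b), for fixed $\epsilon>0$ and $\delta$, consistency is possible if and only if $(\log n)/d\to\infty$. For all-or-nothing missingness, $n/d\to\infty$ suffices.

**What is not settled.** The exponent of $\gamma$ in Theorem 1 is not optimised. For non-triangular pairs under exact MCAR, I prove that the two sampling terms of $\rho(V)$ are optimal, but I do not claim this for $\epsilon\|V\|$.

## 3. A stability lemma

Call vectors $(e_i)_{i\in G}$ *$(s,k)$-stable* if
$$\Big\|\sum_{i\in G}e_ie_i^\top\Big\|\le s^2,\qquad\Big\|\sum_{i\in G}e_i\Big\|\le s\sqrt k .$$
Adding two stable families adds their parameters $s$. Applying a linear map of norm at most $\alpha$ multiplies $s$ by $\alpha$.

The next lemma concerns complete data, and I claim no novelty for it. It combines the minimax argument of [5] with randomised rounding in the style of [6]; see also [7].

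**Lemma 4.** Let $Y_1,\dots,Y_n$ be independent and centred, with $\sum_i\operatorname{Cov}Y_i\preceq\Lambda$. Let $\ell\ge1$ and $b^2=\operatorname{tr}\Lambda+\ell\|\Lambda\|$. With probability at least $1-2e^{-\ell}$ there is $G_0\subseteq[n]$ with $|G_0^c|\le C_0\ell$ such that the following holds. For every $k\ge\ell$ and every $G\subseteq G_0$ with $|G^c|\le k$, the family $(Y_i)_{i\in G}$ is $(2C_0b/\sqrt\ell,\,k)$-stable. Here $C_0\ge1$ is universal.

*Proof.* Assume $b>0$. Put $R=b/\ell$, and let $\varphi$ clip real numbers to $[-R,R]$. Each of $f=\varphi$ and $f=\varphi^2/R$ is 2-Lipschitz and satisfies $|f(t)|\le\min(|t|,R)$. Let
$$U=\sup_{\|v\|=1}\Big|\sum_i\big\{f(\langle v,Y_i\rangle)-\mathbb Ef(\langle v,Y_i\rangle)\big\}\Big| .$$
Symmetrisation and contraction give $\mathbb EU\le C\sqrt{\operatorname{tr}\Lambda}$. By Talagrand's inequality for independent summands [8], with probability at least $1-e^{-\ell}$,
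$$U\le C\big(\mathbb EU+\sqrt{\ell\|\Lambda\|}+R\ell\big)\le Cb.$$
Since $|t-\varphi(t)|\le t^2/R$, in both cases $|\sum_i\mathbb Ef(\langle v,Y_i\rangle)|\le\|\Lambda\|/R\le b$. So with probability at least $1-2e^{-\ell}$, every unit vector $v$ satisfies
$$\Big|\sum_i\varphi(\langle v,Y_i\rangle)\Big|\le C_1b,\qquad\sum_i\min(\langle v,Y_i\rangle^2,R^2)\le C_1bR.\tag2$$

Let $W\succeq0$ have trace one and spectral decomposition $\sum_r\lambda_rv_rv_r^\top$. With independent random signs, $\xi=\sum_r\pm\sqrt{\lambda_r}v_r$ is a unit vector. If $h=y^\top Wy>0$, then $\langle\xi,y\rangle^2/h$ has mean 1 and second moment at most 3. Since $\min(u,1)\ge u-u^2/4$,
$$\mathbb E\min(\langle\xi,y\rangle^2,R^2)\ge\tfrac14\min(h,R^2).$$
Hence (2) gives
$$\min_{a\in[0,1]^n}\sum_i\big\{a_iY_i^\top WY_i+(1-a_i)R^2\big\}=\sum_i\min(Y_i^\top WY_i,R^2)\le4C_1bR .$$
By the minimax theorem, a single $a$ satisfies this bound for every $W$. Take $G_0=\{i:a_i\ge1/2\}$. Then
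$$|G_0^c|\le8C_1\ell,\qquad \Big\|\sum_{G_0}Y_iY_i^\top\Big\|\le 8C_1bR=8C_1b^2/\ell.$$
For unit $v$,
$$\sum_{G_0}\langle v,Y_i\rangle\le C_1b+R|G_0^c|+\frac1R\sum_{G_0}\langle v,Y_i\rangle^2\le17C_1b .$$
By Cauchy–Schwarz, deleting at most $k$ further indices changes this sum by at most $(8C_1kb^2/\ell)^{1/2}$. Take $C_0=\max(17C_1,1)$. ∎

## 4. A filter for incomplete data

We adapt the spectral filter of [9], whose weighted versions reach breakdown point $1/2$ on complete data [10, 11].

Missing entries cause a new difficulty. An error in the current centre inflates the empirical covariance of the *clean* rows, because different rows see different parts of that error. Step 2 below shows that, apart from noise, this effect accounts for strictly less than half of the top eigenvalue.

Let $c_j$ be the number of observed entries in column $j$. If some $c_j=0$, output $0$. With the convention $0\cdot\star=0$, define for $\theta\in\mathbb R^d$ and $w\in[0,1]^n$
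$$y_i(\theta)_j=\frac{\Omega_{ij}(Z_{ij}-\theta_j)}{c_j},\qquad m_j(w)=\sum_iw_i\Omega_{ij},\qquad\theta(w)_j=\frac{\sum_iw_i\Omega_{ij}Z_{ij}}{m_j(w)} .$$
For $k>0$ and $\eta\in(0,1]$, let
$$\mathcal W=\Big\{w\in[0,1]^n:\ \sum_i(1-w_i)\le2k,\ \ m_j(w)\ge\eta c_j/3\text{ for all }j\Big\}.$$

**Filter$(k,\eta)$.** Start with $w=(1,\dots,1)$ and repeat:

1. Put $y_i=y_i(\theta(w))$. Compute the top eigenvalue $\lambda$ of $\sum_iw_iy_iy_i^\top$ and a corresponding unit eigenvector $v$. If $\lambda=0$, output $\theta(w)$.
2. Put $\tau_i=\langle v,y_i\rangle^2$ and $w_i'=w_i\big(1-\tau_i/\max_{l:w_l>0}\tau_l\big)$.
3. If $w'\notin\mathcal W$, output $\theta(w)$. Otherwise replace $w$ by $w'$.

Each update sets a further weight to zero, so there are at most $2k+1$ rounds.

**Proposition 5.** Suppose $G\subseteq[n]$ has these properties:

- $|G^c|<k$;
- each column $j$ has $g_j\ge(1+\eta)k$ observed entries in the rows of $G$;
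- the vectors $e_i=y_i(\theta_0)$, $i\in G$, are $(s,k)$-stable.

Then the output satisfies $\|\hat\theta-\theta_0\|\le C\eta^{-5/2}s\sqrt k$.

*Proof.* **Step 1: an invariant.** Call $w$ *safe* if $\sum_G(1-w_i)\le\sum_{G^c}(1-w_i)$. For safe $w$, put $\beta=\sum_{G^c}w_i$ and $\mu_j=\sum_Gw_i\Omega_{ij}$. Then
$$\mu_j\ge g_j-k+\beta\ge\eta k+\beta,\qquad\frac{\mu_j}{c_j}\ge\frac{g_j-k}{g_j+k}\ge\frac\eta3 .\tag3$$
In particular, safe weights belong to $\mathcal W$.

If $w$ is safe, $\lambda>0$ and $\sum_Gw_i\tau_i\le\lambda/2$, then $w'$ is safe and the algorithm continues. It therefore reaches a safe $w$ for which
$$\lambda=0\quad\text{or}\quad\sum_Gw_i\tau_i>\lambda/2.\tag4$$
Fix this $w$.

**Step 2: $\lambda$ is small.** Let $\Delta=\theta(w)-\theta_0$. For $i\in G$, put $d_i=e_i-y_i$, so that $d_{ij}=\Omega_{ij}\Delta_j/c_j$. Let $u=\sum_Gw_id_i$, so that $u_j=\mu_j\Delta_j/c_j$. Since $\sum_iw_iy_i=0$,
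$$u=\sum_Gw_ie_i+\sum_{G^c}w_iy_i,\qquad\Big\|\sum_Gw_ie_i\Big\|\le2s\sqrt k .\tag5$$
The inequality follows from stability, Cauchy–Schwarz and $\sum_G(1-w_i)\le k$.

Let $\nu^2=\max_{\|a\|=1}\sum_Gw_i\langle a,d_i\rangle^2$. Giving each $a_j$ the sign of $\Delta_j$ cannot decrease any $|\langle a,d_i\rangle|$. We may thus choose a maximiser $a$ with $a_j\Delta_j\ge0$ for all $j$. Write
$$h_G^2=\sum_Gw_i\langle a,y_i\rangle^2,\qquad h_B^2=\sum_{G^c}w_i\langle a,y_i\rangle^2.$$
Minkowski's inequality, (3), (5) and $\beta\le k$ give
$$\nu\le\sum_j\frac{a_j\Delta_j\sqrt{\mu_j}}{c_j}=\sum_j\frac{a_ju_j}{\sqrt{\mu_j}}\le\frac{\langle a,u\rangle}{\sqrt{\eta k+\beta}}\le\frac{2s\sqrt k+\sqrt\beta\,h_B}{\sqrt{\eta k+\beta}}\le\frac{2s}{\sqrt\eta}+\frac{h_B}{\sqrt{1+\eta}} .$$
Also $h_G\ge\nu-s$. Therefore
$$\lambda\ge h_G^2+h_B^2\ge(2+\eta)\big(\nu-2s/\sqrt\eta\big)_+^2 .$$
If $\lambda>0$, then (4) yields
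$$\sqrt{\lambda/2}<\Big(\sum_Gw_i\tau_i\Big)^{1/2}\le s+\nu\le\frac{3s}{\sqrt\eta}+\sqrt{\frac\lambda{2+\eta}} .$$
Since $2^{-1/2}-(2+\eta)^{-1/2}\ge\eta/8$, we obtain $\sqrt\lambda\le24s\eta^{-3/2}$.

**Step 3: the output.** By (3) and (5), $\|\Delta\|\le(3/\eta)\sqrt k\,(2s+\sqrt\lambda)$. The final weights $\hat w$ lie in $\mathcal W$ and satisfy $\hat w\le w$. Moreover,
$$\operatorname{diag}\Big(\frac{m_j(\hat w)}{c_j}\Big)\big(\theta(\hat w)-\theta(w)\big)=\sum_i\hat w_iy_i=-\sum_i(w_i-\hat w_i)y_i .$$
The right side has norm at most $\sqrt{2k\lambda}$ by Cauchy–Schwarz. Hence $\|\theta(\hat w)-\theta(w)\|\le(3/\eta)\sqrt{2k\lambda}$. Adding the two bounds proves the claim. ∎

## 5. Proofs of Theorem 1 and its corollary

We prove a slightly more general form, needed later. The clean rows $Z^\circ_i$ may have any common law with finite second moments, provided we define
$$q_j=\Pr(\Omega_j=1),\quad\theta_{0j}=\mathbb E[Z_j^\circ\mid\Omega_j=1],\quad Y_j=\frac{\Omega_j(Z^\circ_j-\theta_{0j})}{q_j},\quad\Gamma=\operatorname{Cov}Y.\tag6$$
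Under MCAR or second-order MCAR, these agree with the earlier definitions.

Generate $n$ clean rows, and replace those in an independent random set $O$ that contains each index independently with probability $\epsilon$. Put
$$t=\log(4/\delta),\qquad\ell=\frac{\gamma n\epsilon}{10C_0}+t,\qquad k=\Big(1+\frac\gamma5\Big)n\epsilon+\frac{(7+C_0)t}\gamma .$$
The estimator is Filter$(k,\gamma/3)$.

Let $N_j=(1-\epsilon)nq_j$. The hypotheses imply
$$\epsilon<\tfrac12,\qquad n\epsilon\le(1-\gamma)N_j,\qquad(7+C_0)t/\gamma\le\gamma N_j/10.$$
With probability at least $1-\delta$, the following three events all occur:

- $|O|\le n\epsilon+\sqrt{2n\epsilon t}+t\le(1+\gamma/10)n\epsilon+6t/\gamma$, by Bernstein's inequality.
- Each column $j$ has at least $(1-\gamma/10)N_j$ observed entries outside $O$, by Chernoff's inequality and a union bound.
- The conclusion of Lemma 4 holds for the clean $Y_i$, with $\Lambda=n\Gamma$.

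Set $G=G_0\setminus O$. Then $|G^c|<k$, $\ C_0\ell\le\gamma N_j/5$ and $k\le(1-0.7\gamma)N_j$. Hence
$$g_j\ge(1-0.3\gamma)N_j\ge(1+\gamma/3)k .$$
In particular $c_j\ge nq_j/3$. For $i\in G$ we have $y_i(\theta_0)=\operatorname{diag}(q_j/c_j)Y_i$. These vectors are therefore $(s,k)$-stable with
$$s^2=C\,\frac{\operatorname{tr}\Gamma+\ell\|\Gamma\|}{n\ell}.$$
Since $\ell\le k\le C\ell/\gamma$, Proposition 5 gives squared error at most $C\gamma^{-5}s^2k\le C\gamma^{-6}\rho(\Gamma)$. ∎

*Proof of the corollary.* Put $\ell=n\epsilon+\log(2/\delta)$ and $k=(C_0+1)\ell$, and run Filter$(k,1)$.

Let $c_j^\circ$ be the deterministic column counts before corruption. We may assume $c_j^\circ\ge qn/2$ for all $j$, since otherwise the claim is vacuous. For the rows before corruption, define $Y_{ij}=\Omega_{ij}(X_{ij}-\theta_{0j})/c_j^\circ$. Then
$$\sum_i\operatorname{Cov}Y_i\preceq\operatorname{diag}(1/c_j^\circ)\preceq\frac{2I}{qn}.$$
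Apply Lemma 4, and remove the corrupted rows from $G_0$ to obtain $G$. If all $c_j\ge qn$, then $|G^c|<k$, $\ g_j\ge qn-k\ge2k$ and $c_j^\circ/c_j\le2$. Proposition 5 gives squared error at most $C(d+\ell)/(qn)$. ∎

## 6. Proof of Theorem 2

### Preliminary facts

Let $U=A_S(X-\theta_0)$, and let $Y$ be as in (6). Then $\operatorname{Cov}U=J$ and $\mathbb EYU^\top=I$. Hence $\Gamma-V=\operatorname{Cov}(Y-VU)\succeq0$.

Since $(A_S)_{jj}=0$ for $j\notin S$, we have $J_{jj}\le q_jLJ_{jj}$. Thus $L\ge1/q_{\min}$.

The Schur complement inequality $A_S\preceq\Sigma^{-1}$ gives $L\le1/\pi([d])$ and $V\succeq\Sigma$. Also $\operatorname{tr}\Gamma\le\operatorname{tr}\Sigma/q_{\min}$ and $\|\Gamma\|\le\|\Sigma\|/q_{\min}$. Therefore
$$\rho(\Gamma)\le L\rho(V).\tag7$$

For a triangular pair, block inversion gives $A_S=B^{-\top}\operatorname{diag}(\Omega)B^{-1}$ whenever $\pi(S)>0$. Hence $V=BD^{-1}B^\top$ and $L=1/q_{\min}$.

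### Part (a)

As in [1, 2], we repeatedly correct a current estimate by a robust mean computation. The new ingredient is a norm in which this iteration contracts, at only a constant cost in both trace and operator norm.

**The patterns.** Replace every row whose pattern has $\pi$-probability zero by an empty row. Such rows are outliers. Let $O$ be the set of outliers, and put
$$\hat J=\frac1n\sum_iA_{S_i},\qquad\ell=2n\epsilon+2\log(8/\delta),\qquad k=(C_0+2)\ell .$$
We use the matrix Chernoff bound [12]. If independent positive semidefinite matrices have norm at most $L$ and their sum has expectation $\succeq mI$, then the sum is $\succeq mI/2$ except with probability $de^{-m/(8L)}$.

Apply it to $\mathbf 1\{i\notin O\}J^{-1/2}A_{S_i}J^{-1/2}$, and apply Bernstein's inequality to $|O|$. With probability at least $1-\delta/4$,
$$\hat J\succeq J/4,\qquad|O|\le\ell .$$
Condition on $O$ and all the patterns, and assume these two inequalities.

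**The norm.** Let $H_i=\hat J^{-1/2}A_{S_i}\hat J^{-1/2}$. These matrices average to $I$ and satisfy $0\preceq H_i\preceq4LI$. Hence $n^{-1}\sum_iH_i^2\preceq4LI$. It follows that the map $\Psi(W)=n^{-1}\sum_iH_iWH_i$ satisfies, for $W\succeq0$,
$$\operatorname{tr}\Psi(W)\le4L\operatorname{tr}W,\qquad\|\Psi(W)\|\le4L\|W\| .$$
Define
$$W=\sum_{r\ge0}(8L)^{-r}\Psi^r(\hat J^{-1}).$$
This matrix solves the linear system $W=\hat J^{-1}+\Psi(W)/(8L)$, and
$$W\succeq\hat J^{-1},\qquad\operatorname{tr}W\le8\operatorname{tr}V,\qquad\|W\|\le8\|V\|,\qquad\Psi(W)\preceq8LW .$$
Put $E=W^{1/2}\hat J^{1/2}$ and $K_i=W^{1/2}H_iW^{-1/2}$. Then
$$\|Ex\|\ge\|x\|\text{ for all }x,\qquad\frac1n\sum_iK_i=I,\qquad\frac1n\sum_iK_i^\top K_i\preceq8LI.\tag8$$

**The iteration.** Given an estimate $\theta$, form the complete vectors
$$x_i=W^{1/2}\hat J^{-1/2}A_{S_i}(Z_i-\theta).$$
Let $\hat\Delta$ be the output of Filter$(k,1)$ on them, and set $\theta^+=\theta+E^{-1}\hat\Delta$.

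Write $\Delta=E(\theta_0-\theta)$. For $i\notin O$,
$$x_i-\Delta=\zeta_i+(K_i-I)\Delta,\qquad\zeta_i=W^{1/2}\hat J^{-1/2}A_{S_i}(Z_i-\theta_0).$$
Set $\zeta_i=0$ for $i\in O$. The $\zeta_i$ are conditionally independent and centred, and their covariances sum to at most $nW$. Apply Lemma 4 once, and let $G=G_0\setminus O$. This fails with probability at most $\delta/4$, and the event does not depend on $\theta$.

By (8), the vectors $(K_i-I)\Delta$ sum to zero over $[n]$, and their squared norms sum to at most $8Ln\|\Delta\|^2$. Their sum over $G$ is minus their sum over $G^c$. By Cauchy–Schwarz, they are $(\sqrt{8Ln}\|\Delta\|,k)$-stable on $G$.

Consequently $((x_i-\Delta)/n)_{i\in G}$ is $(s,k)$-stable with
$$s=C\sqrt{\frac{\operatorname{tr}V+\ell\|V\|}{n\ell}}+\sqrt{\frac{8L}n}\,\|\Delta\| .$$
For small enough $c$, we have $n\ge3k$, and Proposition 5 gives, simultaneously for every $\theta$,
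$$\|E(\theta_0-\theta^+)\|=\|\hat\Delta-\Delta\|\le C\sqrt{\rho(V)}+C\sqrt{\frac{kL}n}\|\Delta\|\le C\sqrt{\rho(V)}+\tfrac12\|E(\theta_0-\theta)\| .$$

Start from the estimator of Theorem 1 with $\gamma=1/2$ and failure probability $\delta/2$. It applies because $L\ge1/q_{\min}$. By (7), its error is at most $C\sqrt{L\rho(V)}$. After $\lceil\log_2(\|E\|\sqrt L)\rceil$ iterations,
$$\|\theta-\theta_0\|\le\|E(\theta-\theta_0)\|\le C\sqrt{\rho(V)} .\qquad∎$$

### Part (b)

Take uncontaminated Gaussian data, with prior $\theta_0\sim N(0,V/n)$. The posterior is Gaussian with precision $F=nJ+\sum_iA_{S_i}$, and $\mathbb EF=2nJ$. By Anderson's inequality, the error of any estimator stochastically dominates $\|F^{-1/2}g\|$, where $g\sim N(0,I)$ is independent of $F$.

By Cauchy–Schwarz and Markov's inequality, with probability at least $3/4$,
$$\operatorname{tr}F^{-1}\ge\frac{(\operatorname{tr}V)^2}{\operatorname{tr}(VFV)}\ge\frac{\operatorname{tr}V}{8n}.$$
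Given $F$, we have $\mathbb Ee^{-t\|F^{-1/2}g\|^2}\le(1+2t\operatorname{tr}F^{-1})^{-1/2}$ for $t>0$. Taking $t=8/\operatorname{tr}F^{-1}$ shows that
$$\Pr\big(\|F^{-1/2}g\|^2\le\operatorname{tr}F^{-1}/16\mid F\big)\le\sqrt{e/17}<1/2.$$
Since $3/8>\delta$, it follows that $\mathcal M\ge\operatorname{tr}V/(128n)$.

Next let $v$ be a top unit eigenvector of $V$. With probability at least $3/4$,
$$v^\top F^{-1}v\ge\frac1{v^\top Fv}\ge\frac{\|V\|}{8n}.$$
Also $\Pr(g_1^2>c\log(1/\delta))\ge2\delta$ for a small universal $c$. Hence $\mathcal M\gtrsim\|V\|\log(1/\delta)/n$. ∎

### Part (c)

It remains to prove $\mathcal M\ge\epsilon\|V\|$. If two clean observation laws are within total variation distance $\epsilon$, their contamination neighbourhoods intersect [13]. If their means are $\pm\Delta$, this implies $\mathcal M\ge\|\Delta\|^2$.

For a vector $u$, define random vectors $\xi^\pm$ independently across coordinates:

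- If $u_j\ne0$, let $\xi_j^\pm=\pm(u_j+1/u_j)b_j$, where $b_j\sim\mathrm{Ber}(u_j^2/(1+u_j^2))$.
- If $u_j=0$, let $\xi_j^+=\xi_j^-$ be a random sign.

Then $\xi^\pm$ have means $\pm u$ and covariance $I$, and $\Pr(\xi_j^+\ne\xi_j^-)\le u_j^2$.

For a triangular pair, choose a unit vector $a$ with $\|BD^{-1/2}a\|^2=\|V\|$. Put $u=\sqrt\epsilon D^{-1/2}a$ and $X^\pm=B\xi^\pm$. Since $X_S^\pm$ depends only on $\xi_S^\pm$, the two observations differ with probability at most $\sum_jq_ju_j^2=\epsilon$. The means are $\pm Bu$, and $\|Bu\|^2=\epsilon\|V\|$.

For second-order MCAR, take $\Delta$ along a top eigenvector of $V$, with $\|\Delta\|^2=\epsilon\|V\|$. Given $S$, use $u=\Sigma_{SS}^{-1/2}\Delta_S$ and $X_S^\pm=\Sigma_{SS}^{1/2}\xi^\pm$. The observations differ with probability at most $\Delta^\top J\Delta=\epsilon$. ∎

## 7. Proof of Theorem 3

In this section constants may depend on $q$. The proof of Theorem 2(b) uses uncontaminated Gaussian data, so it gives the first term of both lower bounds. The case $\epsilon=0$ then follows from Theorem 1. Assume $\epsilon>0$, and write
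$$m=2+n\epsilon^2/\log(1/\delta).$$

### 7.1 Imitation by missingness

**Lemma 6.** Let $P=\bigotimes_jP_j$ and $Q$ be positive laws on $\{\pm1\}^d$. If $q\,Q(x_j\mid x_{<j})\le P_j(x_j)$ for all $j$ and $x$, then $\mathrm{MCAR}(Q)\in\mathrm{MNAR}(P)$.

*Proof.* Draw $Y\sim Q$ and an independent pattern $\Omega\sim\pi$. If $\Omega_j=1$, set $X_j=Y_j$. Otherwise draw $X_j$, with fresh randomness, from the probability law
$$\frac{P_j-qQ(\cdot\mid Y_{<j})}{1-q}.$$
Given $(X_{<j},Y_{<j},\Omega_{<j})$, the variable $X_j$ has law $P_j$. So $X\sim P$, and $X$ agrees with $Y$ on the observed coordinates. ∎

For $\beta\in[0,\infty)^d$, let $P_{\pm\beta}$ be the product laws on $\{\pm1\}^d$ proportional to $e^{\pm\langle\beta,x\rangle}$. Put $\kappa=\min\{1/4,\ \log(1/q)/42\}$.

**Lemma 7.** If $\|\beta\|\le\kappa\epsilon$, there are laws $Q_\pm$ with $\mathrm{MCAR}(Q_\pm)\in\mathrm{MNAR}(P_{\pm\beta})$ and
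$$(1-\epsilon)P_\beta+\epsilon Q_+=(1-\epsilon)P_{-\beta}+\epsilon Q_- .$$

*Proof.* Let $z_0=\prod_j\cosh\beta_j\ge1$ and $z_1=\prod_j\cosh(4\beta_j/\epsilon)$. Then $1\le z_1\le e^{8\kappa^2}<2$. Define
$$f_\pm(y)=\frac{\cosh(4y/\epsilon)}{z_1}\mp\frac{(1-\epsilon)\sinh y}{\epsilon z_0}.$$
By convexity, $|\sinh y|/\epsilon\le\frac14\sinh(4|y|/\epsilon)$. Hence
$$f_\pm(y)\ge\tfrac14\cosh(4y/\epsilon),\qquad|f_\pm'(y)|\le\tfrac5\epsilon\cosh(4y/\epsilon).$$
So $\log f_\pm$ is $(20/\epsilon)$-Lipschitz.

Let $Q_\pm$ have density $f_\pm(\langle\beta,x\rangle)$ with respect to the uniform law. These densities are positive and integrate to one. With $y=\langle\beta,x\rangle$, the density of $P_{\pm\beta}$ is $(\cosh y\pm\sinh y)/z_0$. The two mixtures therefore agree.

Flipping $x_j$ changes $\log f_\pm$ by at most $40\beta_j/\epsilon$. Summing over $x_{>j}$ gives $Q_\pm(x_j\mid x_{<j})\le\frac12e^{40\beta_j/\epsilon}$. Each value of $x_j$ has $P_{\pm\beta}$-probability at least $\frac12e^{-2\beta_j}$. Since $qe^{42\beta_j/\epsilon}\le1$, Lemma 6 applies. ∎

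### 7.2 Lower bounds

**(a)** Let $P_0$ be uniform on $\{\pm1\}^d$. Let $Q$ have independent sign coordinates, each with mean $t=\min\{1-q,(\epsilon d)^{-1/2}\}$. Put $P'=(1-\epsilon)P_0+\epsilon Q$.

By Lemma 6, $\mathrm{MCAR}(P')$ is a realisable contamination for the base law $P_0$. It is trivially one for the base law $P'$. Also
$$\operatorname{Cov}P'\preceq I+\epsilon t^2\mathbf 1\mathbf 1^\top\preceq2I.$$
The squared distance between the two means is $\epsilon^2t^2d\asymp\min(d\epsilon^2,\epsilon)$. Rescaling by $1/\sqrt2$ proves the bound.

**(b)** Put $d_*=d+\log m$ and $a^2=\kappa^2\epsilon^2/(32d_*)$. Consider $X\sim N(\pm a\mathbf 1,I)$.

The vector of magnitudes $r=(|X_j|)_j$ has the same law under both hypotheses. Given $r$, the signs have law $P_{\pm\beta}$, where $\beta=ar$. Define the contaminating mechanism conditionally on $r$:

- If $\|\beta\|\le\kappa\epsilon$, use the mechanisms of Lemmas 6 and 7. These are explicit and hence measurable in $r$.
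- Otherwise draw the pattern from $\pi$, independently of the signs.

This gives realisable observation laws $R_\pm$.

Reveal all of $r$ to the statistician, which can only increase the Kullback–Leibler divergence. In the first case, the conditional laws of the observations coincide. In the second, their divergence is at most
$$\mathrm{KL}(P_\beta,P_{-\beta})=2\sum_j\beta_j\tanh\beta_j\le2\|\beta\|^2.$$
Thus
$$\mathrm{KL}(R_+,R_-)\le2a^2\,\mathbb E\big[\|X\|^2\mathbf 1\{\|X\|^2>32d_*\}\big].$$
For $x\ge0$ we have $x\mathbf 1\{x>32d_*\}\le16e^{x/8-2d_*}$. Since $da^2\le1$, we also have $\mathbb Ee^{\|X\|^2/8}\le e^{1/4}2^{d/2}\le e^d$. Therefore
$$n\,\mathrm{KL}(R_+,R_-)\le\frac{32na^2}m\le\frac{\log(1/\delta)}{16}.$$
The Bretagnolle–Huber inequality $\mathrm{TV}\le\sqrt{1-e^{-\mathrm{KL}}}$ now gives
$$\mathrm{TV}(R_+^{\otimes n},R_-^{\otimes n})\le\sqrt{1-\delta^{1/16}}<1-2\delta\qquad(\delta\le1/4).$$
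So every test errs with probability greater than $\delta$ under one of the hypotheses. Hence $\mathcal M\ge da^2\asymp d\epsilon^2/d_*$.

### 7.3 Upper bounds

**(a)** If $d\epsilon\ge1$, apply Theorem 1, using $\|\Gamma\|\le1/q$.

If $d\epsilon<1$, regard the whole contaminated law as the clean law in (6). Denote its parameters by $\bar q_j,\bar\theta,\bar\Gamma$. Then $\bar q_j\ge q/2$. The MCAR component contributes zero to $\mathbb E\,\Omega_j(X_j-\theta_{0j})$, and the other component contributes at most $\epsilon$ in absolute value. Hence
$$\|\bar\theta-\theta_0\|^2\le4d\epsilon^2/q^2.$$
For a unit vector $v$, treating the two components separately gives
$$\mathbb E\Big(\sum_jv_j\Omega_j(X_j-\theta_{0j})/\bar q_j\Big)^2\le\frac{4(1+\epsilon d)}{q^2}\le C.$$
Recentring at $\bar\theta$ changes the inner sum by at most $2\|\bar\theta-\theta_0\|/q\le C$. So $\|\bar\Gamma\|\le C$. The general form of Theorem 1, with no contamination, estimates $\bar\theta$ with squared error $C(d+\log(1/\delta))/n$. Adding the bias proves (a).

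**(b)** Let $K$ be a large constant.

*Case 1: $\log m\le Kd$.* We need squared error of order $(d+\log(1/\delta))/n+\epsilon^2$. If the first term exceeds a small constant, Theorem 1 suffices. Otherwise we use a version of Tukey's median (cf. [13]). Let $\hat\theta$ minimise $\sup_v|F_n(\theta,v)|$, where
$$F_n(\theta,v)=\frac1n\sum_i\operatorname{sign}\Big(\sum_jv_j\Omega_{ij}(Z_{ij}-\theta_j)\Big),\qquad\operatorname{sign}0=0.$$
Each summand is a difference of two halfspace indicators in the $2d$ features $(\Omega_{ij}Z_{ij},\Omega_{ij})_j$. By the Vapnik–Chervonenkis inequality, with probability at least $1-\delta$, the function $F_n$ is uniformly within
$$\alpha=C\sqrt{(d+\log(1/\delta))/n}+2\epsilon$$
of its expectation $F$ under $\mathrm{MCAR}(P)$.

By symmetry, $F(\theta_0,\cdot)=0$. Put $\Delta=\theta_0-\hat\theta$ and $\psi=2\Phi-1$, where $\Phi$ is the standard normal distribution function. Concavity of $\psi$ on $[0,\infty)$ gives $\psi(\|\Delta_S\|)\ge\psi(\|\Delta\|)\|\Delta_S\|^2/\|\Delta\|^2$ for $\Delta\ne0$. Therefore
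$$2\alpha\ge F(\hat\theta,\Delta)=\mathbb E_S\,\psi(\|\Delta_S\|)\ge q\,\psi(\|\Delta\|).$$
Since $\alpha$ is small, $\|\Delta\|\le C\alpha$.

*Case 2: $\log m>Kd$.* We use the tail of each coordinate, following the idea of [1, 3]. Put $p=(1-\epsilon)q$, $\ \bar\Phi=1-\Phi$ and $x_0=\frac12\sqrt{\log m}\ge2$. Define $\hat\theta_j$ so that $\hat\theta_j+x_0$ is the $\lceil np\bar\Phi(x_0)\rceil$-th largest observed entry of column $j$.

Realisability gives
$$p\,\bar\Phi(x-\theta_{0j})\le\Pr(Z_j\ne\star,\ Z_j>x)\le(p+\epsilon)\bar\Phi(x-\theta_{0j}).$$
Apply the Dvoretzky–Kiefer–Wolfowitz inequality, coding $\star$ as $-\infty$. With probability at least $1-\delta$, the empirical versions of these probabilities have error at most $u=\sqrt{\log(2d/\delta)/(2n)}$, for all $j$ and $x$. For large $K$,
$$u+1/n\le C\epsilon\sqrt{d/m}\le C\epsilon\sqrt{(\log m)/m}\le\epsilon\,\bar\Phi(x_0),$$
because $\bar\Phi(x_0)\ge cm^{-1/4}$.

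On this event the required order statistics exist, and almost surely there are no ties. Writing $h=\hat\theta_j-\theta_{0j}$, we obtain
$$\frac{p-\epsilon}{p+\epsilon}\le\frac{\bar\Phi(x_0+h)}{\bar\Phi(x_0)}\le\frac{p+\epsilon}p .$$
The logarithm of this ratio has absolute value at most $C\epsilon<1$. The function $-\log\bar\Phi$ is increasing, with derivative at least $x_0/2\ge1$ on $[x_0-1,x_0+1]$. Hence $|h|\le C\epsilon/x_0$. Summing over the coordinates gives
$$\|\hat\theta-\theta_0\|^2\le Cd\epsilon^2/\log m ,$$
as required. ∎
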